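\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,cite}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\br}{{\bf r}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bn}{{\bf n}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dg}{\dagger}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\var}{{\rm var}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\E}{\mathbb{E}\,}

\begin{document}

\begin{center}
{\Large\bf Bose-Einstein condensation implies anomalous \\[2mm] condensate fluctuations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Fluctuations of the number of condensed particles in a three-dimensional interacting
Bose system at positive temperature are bounded from below without any approximation.
For arbitrary translation-invariant interactions, hard cores included, a condensate forces
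the variance of this number to grow at least as $N^{4/3}$. This holds in the canonical
ensemble, and in the grand canonical ensemble with a source of order $N^{-2/3}$ or weaker
that breaks the gauge symmetry. For a uniform phase with integrable repulsion, the universal
low-temperature formula of superfluid hydrodynamics, with its numerical coefficient, is
proved to be a lower bound at every temperature of the condensed phase, and the
fluctuations are not Gaussian. When the thermodynamic limit is taken at a fixed source
$\ep$, the variance per particle, averaged over the source strength, diverges at least as
$\ep^{-1/2}$. Thus the anomaly is not produced by quadratic approximations, and symmetry
breaking does not remove it. It is compatible with a finite compressibility.
\end{abstract}

\section*{Content}

{\parindent=0pt
{\bf 1}. Introduction

{\bf 2}. Statistical ensembles and basic inequalities

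{\bf 3}. Entropy cost of local gauge transformations

{\bf 4}. Condensate fluctuations are anomalous for any interaction

{\bf 5}. Universal bound for the fluctuation amplitude

{\bf 6}. Fluctuations in the method of quasi-averages

{\bf 7}. Stability and ensemble equivalence

{\bf 8}. Conclusion
}

\section{Introduction}

The variance of the number $\hat N_0$ of condensed particles is a basic characteristic of a
Bose system, and it has become accessible to experiment \cite{Kruk}. In a system of $N$
particles, a variance is called normal if it is $O(N)$ and anomalous if it grows faster.
For the ideal gas in a three-dimensional box, the canonical variance is of order $N^{4/3}$
\cite{Ziff}. For interacting particles, two opposite answers have been given.

Giorgini, Pitaevskii and Stringari \cite{GPS} found the same scaling in the Bogolubov
approximation. Meier and Zwerger \cite{MZ,Zwerger} obtained it from an effective theory of
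the phase. For a periodic box of side $L$ their result is
\be
\label{MZ}
\var(\hat N_0) \simeq B\, n_0^2 \left(\frac{\rho}{\rho_s}\right)^2
\left(\frac{L}{\lambda_T}\right)^4 , \qquad
B = \frac{1}{2\pi^2}\sum_{\bn\in\mathbb{Z}^3\setminus 0}\frac{1}{|\bn|^4}\approx 0.8375 .
\ee
Here $n_0$ is the condensate fraction, $\lambda_T=\sqrt{2\pi/mT}$, and the superfluid
density $\rho_s$ tends to the density $\rho$ as $T\to0$.

Yukalov \cite{Y1,Y2} ascribes this anomaly to the use of quadratic approximations outside
their range of validity. The main conclusion of Ref.~\cite{Y1} is that breaking the gauge
symmetry removes the ``catastrophic'' variance of order $N^2$, and moreover that the
condensate then does not fluctuate at all, while the uncondensed particles of an interacting
system fluctuate normally. Both answers rest on approximations.

Rigorous results have not decided the question. The distribution of $\hat N_0$ is known
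for the ideal gas \cite{Ziff,DL} and in the mean-field limit \cite{DNN}. With a
symmetry-breaking source, $\hat N_0/N$ is known to concentrate \cite{LSY}, but this does not
fix the size of the fluctuations. The related divergence of the longitudinal susceptibility
\cite{PP} was derived for classical ferromagnets from special correlation inequalities
\cite{DN,LP}, which are not available for a Bose gas. Recent preprints \cite{OA1,OA2} prove
condensation in dilute gases at positive temperature, and concern the mean of $\hat N_0$.

The present paper decides the question for the exact Gibbs state at fixed interaction and
density. Theorem 1 gives the lower bound of order $N^{4/3}$ for any interaction. Theorem 2
gives it with the coefficient $B$. Theorem 3 treats Bogolubov's order of limits. The
existence of the condensate is a hypothesis in all three. The theorems leave intact the
absence of the catastrophe and the normal compressibility argued in Ref.~\cite{Y1}, and they
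correct its conclusions on condensed and uncondensed particles.

Comparing a Gibbs state with two oppositely twisted copies is the method of Pfister and
Fr\"ohlich \cite{Pfister} for the Mermin-Wagner theorem. Turning a small total variation
distance into a lower bound on fluctuations is an idea of Chatterjee \cite{Chatterjee}.
Here these ideas are applied to the change of $\hat N_0$ in second order in the twist.
Throughout, $\hbar=k_B=1$ and $\beta=1/T$.

\section{Statistical ensembles and basic inequalities}

Consider bosons in a periodic cube of volume $V=L^3$, with the Hamiltonian
\be
\hat H = \frac{1}{2m}\int \nabla\psi^\dg\cdot\nabla\psi\, d\br + \hat W .
\ee
For each particle number, $\hat W$ is a symmetric, translation-invariant function of the
positions, bounded below. Hard cores are imposed by Dirichlet conditions, the wave functions
being extended by zero. Hamiltonians and their commutators are understood as quadratic forms.

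The statistical operator is $\hat\rho=e^{-\beta H}/Z$, and $\xi\equiv\hat\rho^{1/2}$. In the
canonical ensemble $H=\hat H$, and we put $\ep=0$ in all formulas. In the grand canonical
ensemble
\be
\label{H}
H = \hat H-\mu\hat N-\ep\sqrt V\,(a_0+a_0^\dg) \qquad (\ep\geq0),
\ee
and $Z$ is assumed finite for all $T$ and $\mu$. With $a_k$ the annihilation operators of
plane waves, set
$$
\hat N_0=a_0^\dg a_0,\qquad \hat N_1=\hat N-\hat N_0,\qquad N_0=\av{\hat N_0},\qquad
N=\av{\hat N},\qquad n_0=\frac{N_0}{N},\qquad \rho=\frac NV .
$$
By translation invariance, $\av{a_k^\dg a_p}=\delta_{kp}N_k$ with occupation numbers
$N_k$ (the symbol $\hat N_1$ always refers to the uncondensed particles). The order parameter
$\eta_V=\av{\psi(\br)}$ is a real constant, and $|\eta_V|\le\sqrt\rho$.

The relative entropy $S(\sigma\|\sigma')=\Tr\sigma(\ln\sigma-\ln\sigma')$ does not increase
under quantum channels, which include measurements and state preparations \cite{OP}. By
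Pinsker's inequality, the probabilities of any measurement event in $\sigma$ and $\sigma'$
differ by at most $\sqrt{S/2}$.

Let $(X;Y)=\int_0^1\Tr(\hat\rho^{s}X\hat\rho^{1-s}Y)\,ds-\av X\av Y$ be the truncated
Duhamel function, and let $\|\cdot\|_2$ be the Hilbert-Schmidt norm for operators. For
self-adjoint $Y$,
\be
\label{Harris}
(Y;Y)\le\var(Y)\le(Y;Y)+\frac{\beta}{12}\av{[Y,[H,Y]]},
\ee
\be
\label{WY}
\|[\xi,Y]\|_2^2\le\frac\beta4\av{[Y,[H,Y]]}.
\ee
In the eigenbasis of $H$, the Bogolubov-Harris inequality (\ref{Harris}) \cite{Harris}
follows from $1\le u\coth u\le1+u^2/3$, and (\ref{WY}) follows from
$4(\sqrt p-\sqrt q)^2\le(p-q)\ln(p/q)$.

\section{Entropy cost of local gauge transformations}

For a smooth real periodic function $\theta$, let
$$
U_\theta=\exp\Big(i\int\theta\,\psi^\dg\psi\,d\br\Big),\qquad
U_\theta^\dg\psi U_\theta=e^{i\theta}\psi,\qquad
\hat\rho_\theta=U_\theta\hat\rho\,U_\theta^\dg .
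$$

{\bf Lemma}. {\it If a state $\sigma$ satisfies $\sigma\le C\hat\rho$ for some $C$, then}
\be
\label{cost}
S(\sigma\|\hat\rho_\theta)+S(\sigma\|\hat\rho_{-\theta})-2S(\sigma\|\hat\rho)
=\beta\,\Tr\sigma D_\theta ,
\ee
$$
D_\theta=\frac1m\int|\nabla\theta|^2\psi^\dg\psi\,d\br
+2\ep\int(1-\cos\theta)(\psi+\psi^\dg)\,d\br .
$$

{\bf Proof}. The state $\sigma$ has finite energy, hence finite entropy, and $U_\theta$
preserves the form domain of $H$. So the left side is $\beta$ times the average in $\sigma$
of $U_\theta HU_\theta^\dg+U_\theta^\dg HU_\theta-2H$. The operators $\hat W$ and $\hat N$
commute with $U_\theta$, and the kinetic terms linear in $\nabla\theta$ cancel. What remains
is $D_\theta$. $\square$

\vskip2mm
The interaction does not appear in $D_\theta$. A twist of wavelength $L$ and amplitude
$L^{-1/2}$ therefore has a bounded cost, while it lowers $\hat N_0$ by about
$N_0/L\sim L^2$. The next two sections turn this observation into proofs. We write
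$a(f)=V^{-1/2}\int f\psi\,d\br$, so that $a(1)=a_0$ and
$U_\theta^\dg a(f)U_\theta=a(fe^{i\theta})$. A bar denotes the spatial mean.

\section{Condensate fluctuations are anomalous for any interaction}

{\bf Theorem 1}. {\it In either ensemble, for any $\hat W$, $T>0$ and $L$, if $N_0\ge128$
then}
\be
\label{T1}
\sqrt{\var(\hat N_0)+N_0+1}\;\ge\;2^{-11}\,n_0\min\Big\{N,\frac T\omega\Big\},\qquad
\omega=\frac{3000}{m\,n_0^{2/3}L^2}+\frac{\ep}{\sqrt\rho}.
\ee

{\bf Proof}. {\it Choice of the twist.} Let $J=\lceil6n_0^{-1/3}\rceil\le7n_0^{-1/3}$. At
most $(\zeta(3)-1)J^3<J^3/4$ vectors $\bn\in\{1,\dots,J\}^3$ have components with a common
divisor. The other vectors have pairwise disjoint sets of nonzero multiples. Hence one of
them gives a wave vector $\bk=2\pi\bn/L$ with $\sum_{j\ne0}N_{jk}\le4N/(3J^3)\le N_0/128$.
Thus
\be
\label{nu}
1+\sup_{j\ne0}N_{jk}\le\frac{N_0}{64},\qquad \frac{k^2}{2m}+\frac\ep{\sqrt\rho}\le\omega .
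\ee
Take $\theta=t\cos(\bk\cdot\br)$ with $t^2=\min\{1,T/(16N\omega)\}$, and write
$\cos\theta=1-g+h$, where $g$ is constant and $\bar h=0$. From
$11u^2/24\le1-\cos u\le u^2/2$ for $|u|\le1$, we get
\be
\label{g}
\frac{t^2}5\le g\le\frac{t^2}4,\qquad
\overline{h^2}\le\frac{3t^4}{32}-g^2\le2g^2,\qquad \overline{\sin^2\theta}\le2g .
\ee
The functions $h$ and $\sin\theta$ contain only the harmonics $j\bk$ with $j\neq0$. The
Lemma with $\sigma=\hat\rho$ gives
\be
\label{small}
S(\hat\rho\|\hat\rho_\theta)+S(\hat\rho\|\hat\rho_{-\theta})\le\beta t^2N\omega\le\frac1{16}.
\ee

{\it Joint measurement.} Measure the modes spanned by $1$, $\cos\theta$ and $\sin\theta$ in
the coherent-state (Husimi) representation. The outcome is a family of complex random
variables $z(f)$, linear in $f$, whose moments are the antinormally ordered moments of
$a(f)$. The law of each $z(f)$ is the Husimi distribution of that single mode. For
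$z_0=z(1)$,
$$
\E|z_0|^2=N_0+1,\qquad \Sigma^2\equiv\var(|z_0|^2)=\var(\hat N_0)+N_0+1 .
$$
The variables $z_\pm=z(\cos\theta)\pm iz(\sin\theta)$ have in the state $\hat\rho$ the laws
that $z_0$ has in the states $\hat\rho_{\pm\theta}$. By (\ref{small}) and Pinsker's
inequality, the total variation distances of these two laws from the law of $z_0$ sum to at
most $1/4$. By Chebyshev's inequality, then, outside an event of probability $3/16+1/4$,
\be
\label{ev1}
|z_0|^2,\ |z_+|^2,\ |z_-|^2\quad\text{all lie within $4\Sigma$ of $N_0+1$.}
\ee
By (\ref{nu}) and (\ref{g}), $\E|z(h)|^2\le g^2N_0/32$ and $\E|z(\sin\theta)|^2\le gN_0/32$.
By Markov's inequality, outside an event of probability $1/2$,
\be
\label{ev2}
|z(h)|^2\le g^2N_0/8,\qquad |z(\sin\theta)|^2\le gN_0/8 .
\ee
The excluded probabilities sum to $15/16$, so some outcome satisfies both (\ref{ev1}) and
(\ref{ev2}).

{\it Second difference.} Suppose $\Sigma\le N_0/8$. For this outcome $|z_0|^2\ge N_0/2$, so
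that $|z(\cos\theta)|\le(1-g/2)|z_0|$ and $|z(\sin\theta)|^2\le g|z_0|^2/4$. Since
$g\le1/4$,
$$
8\Sigma\ge|z_0|^2-\frac{|z_+|^2+|z_-|^2}2
=|z_0|^2-|z(\cos\theta)|^2-|z(\sin\theta)|^2\ge\frac{11}{16}\,g|z_0|^2\ge\frac{t^2N_0}{16}.
$$
Thus $\Sigma\ge t^2N_0/128$, which is also true when $\Sigma>N_0/8$. Substituting $t^2$
gives (\ref{T1}). $\square$

\vskip2mm
{\bf Corollary}. {\it Let $L\to\infty$ at fixed $T>0$, with $\rho$ tending to a positive
limit and $\liminf n_0>0$. Then, with a constant $c>0$ and for large $N$:

{\rm(i)} $\var(\hat N_0)\ge cN^{4/3}$ in the canonical ensemble, and in the grand canonical
ensemble with $\ep=O(N^{-2/3})$;

{\rm(ii)} $\var(\hat N_0)\ge cN^{2\alpha}$ for $\ep\propto N^{-\alpha}$ with
$1/2<\alpha\le2/3$.}

\vskip2mm
Sources $\ep\propto N^{-\alpha}$ with $0<\alpha<1$ are among the ways of breaking the gauge
symmetry admitted in Sec.~5.1 of Ref.~\cite{Y1}. The exponent $4/3$ cannot be raised, because
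the ideal gas attains it.

The condition $\liminf n_0>0$ is established in the canonical ensemble on the torus, in
units $2m=1$, for two classes of gases:
\begin{itemize}
\item hard spheres, at each sufficiently small density and a fixed temperature $T>0$
depending on the density and the diameter \cite{OA1};
\item bounded, nonnegative, radial potentials of finite range that do not vanish almost
everywhere, at each sufficiently small density and all $0<T\le\rho^2$ \cite{OA2}.
\end{itemize}
For these gases, $\var(\hat N_1)=\var(\hat N_0)\ge cN^{4/3}$ holds with no further
hypothesis. No other statement below depends on those two results.

\section{Universal bound for the fluctuation amplitude}

The constant in (\ref{T1}) is far from optimal. The coefficient of (\ref{MZ}) is recovered
by treating all long waves together. Let $\hat W=\sum_{i<j}\Phi(\br_i-\br_j)$, with the
potential periodized over the box. A sequence of states will be called {\it uniform} if, for
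each fixed integer vector $\bn\ne0$ and $\bk=2\pi\bn/L$,
\be
\label{unif}
N_k=o(N),\qquad \Big\langle\Big|\sum_{j}e^{i\bk\cdot\br_j}\Big|^2\Big\rangle=o(N^2).
\ee
This excludes a second macroscopically occupied long wave and a macroscopic modulation of
density, such as a droplet. No rate of decay is required.

\vskip2mm
{\bf Theorem 2}. {\it Let $\Phi\ge0$ and $\Phi_0\equiv\int\Phi\,d\br<\infty$. Take a uniform
sequence of canonical states at fixed $T>0$, with $N/V\to\rho$ and $N_0/V\to\rho_0>0$, and
put $n_0=\rho_0/\rho$. Then
\be
\label{T2}
\liminf_{L\to\infty}\Big(\frac{\lambda_T}L\Big)^4\var(\hat N_0)\ge B\,n_0^2 .
\ee
Along any subsequence with $\var(\hat N_0)=O(L^4)$, every limit $A$ in law of
$(\hat N_0-N_0)/L^2$ is non-Gaussian. Its lower tail obeys}
\be
\label{tail}
\liminf_{x\to\infty}\frac1x\ln\mathbb{P}(A\le-x)\ge-\frac{2\pi^2}{mTn_0}.
\ee

{\bf Proof}. It suffices to consider a subsequence on which $\var(\hat N_0)/L^4\to v<\infty$.

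\subsection{Slow variables}

Fix a finite set of nonzero integer vectors $\bn$, symmetric under $\bn\to-\bn$ and
containing the unit vectors. To each pair $\pm\bn$ assign the functions
$\sqrt2\cos(\bk\cdot\br)$ and $\sqrt2\sin(\bk\cdot\br)$. Call these functions
$\theta_1,\dots,\theta_M$ and their wave numbers $k_a$, with $k_1=2\pi/L$. Define
$$
\hat A=\frac{\hat N_0-N_0}{L^2},\qquad
\hat\vp_a=\frac{a_0^\dg a(\theta_a)-a(\theta_a)^\dg a_0}{2i\rho_0L^{5/2}},\qquad
I_a=\frac{\beta\rho\,(k_aL)^2}{m}.
$$
The numbers $I_a$ do not depend on $L$; let $I$ be the diagonal matrix that they form. For
$u\in\mathbb{R}^{1+M}$, put $X_u=u_0\hat A+\sum_au_a\hat\vp_a$.

Up to an additive constant, $X_u=L^{-2}Y$ with $Y=\sum_jh_j$. Here $h=PhP$ is a one-particle
operator of norm $O(|u|)$, and $P$ projects onto $M+1$ plane waves. Hence
$\|[X_u,X_{u'}]\|=O(N/L^4)$. For bounded self-adjoint operators,
$\|e^{iX}e^{iX'}-e^{i(X+X')}\|\le\|[X,X']\|/2$. Therefore
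\be
\label{comm}
\|e^{iX_u}e^{iX_{u'}}-e^{iX_{u+u'}}\|=O(1/L).
\ee

These variables also almost commute with the state. The kinetic part of $[Y,[H,Y]]$ has
norm $O(N/L^2)$. With $h_{12}=h_1+h_2$, the pair $(1,2)$ contributes
\be
\label{pair}
2h_{12}\Phi_{12}h_{12}-h_{12}^2\Phi_{12}-\Phi_{12}h_{12}^2 .
\ee
We have $\|\Phi_{12}^{1/2}P_1\|^2=\|P_1\Phi_{12}P_1\|\le(M+1)\Phi_0/V$, which also shows
that $Y$ preserves the form domain.

By the Gibbs variational principle, $\av{\hat W}$ is at most its value in the canonical ideal
gas. That state is diagonal in the occupation numbers, and its direct and exchange terms are
each at most $N(N-1)\Phi_0/2V$. So $\av{\Phi_{12}}\le2\Phi_0/V$. By the Schwarz inequality,
the average of (\ref{pair}) is $O(1/V)$, and thus $\av{[Y,[H,Y]]}=O(N)$. Now (\ref{WY}) gives
\be
\label{slow}
\|[\xi,e^{iX_u}]\|_2\le\|[\xi,X_u]\|_2=O(L^{-1/2}).
\ee

\subsection{Classical limit}

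For $t\in\mathbb{R}^M$, let $U_t$, $\hat\rho_t$, $D_t$ and $\av\cdot_t$ refer to the twist
$\theta=L^{-1/2}\sum_at_a\theta_a$. Expand $a(fe^{i\theta})$ in powers of $\theta$ and use
$\overline{\theta_a\theta_b}=\delta_{ab}$. This gives
\be
\label{act}
U_t^\dg\hat AU_t=\hat A-2\rho_0\,t\cdot\hat\vp-\rho_0|t|^2+E_0,\qquad
U_t^\dg\hat\vp_aU_t=\hat\vp_a+t_a+E_a .
\ee
Each error $E$ is a finite combination, with bounded coefficients, of terms of three kinds:
\begin{itemize}
\item $\hat N_0/V-\rho_0$, whose mean square tends to zero because $v<\infty$;
\item $a_k^\dg a_p/V$ with $(k,p)\ne(0,0)$ and $kL$, $pL$ fixed, for which
$\|a_k^\dg a_p\xi\|_2^2\le N(1+\min\{N_k,N_p\})=o(N^2)$ by (\ref{unif});
\item a Taylor remainder, which is a sum of $N$ one-particle operators of norm $O(L^{-7/2})$.
\end{itemize}
Thus $\|E\xi\|_2\to0$. Also $\|[X_u,E]\|=O(L^{-2})$, as both are sums of one-particle
operators. Put $\chi_L(u)=\av{e^{iX_u}}$. It follows that, uniformly for bounded $u$,
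\be
\label{char}
\av{e^{iX_u}}_t=e^{i\sum_au_at_a-i\rho_0u_0|t|^2}\,
\chi_L(u_0,\,u_1-2\rho_0u_0t_1,\dots,u_M-2\rho_0u_0t_M)+o(1).
\ee
Next, $|\nabla\theta|^2$ is $L^{-3}$ times a fixed trigonometric polynomial in $\br/L$. By
the second condition in (\ref{unif}),
\be
\label{Dlim}
\|(\beta D_t-t\cdot It)\,\xi\|_2\to0 .
\ee

The laws of $\hat A$ in $\hat\rho$ are tight. They are also tight in $\hat\rho_t$. Indeed,
$S(\hat\rho_t\|\hat\rho)$ is bounded by the Lemma and (\ref{Dlim}), and an event of
probability $q$ in $\hat\rho$ has probability at most $(S+\ln2)/\ln(1/q)$ in $\hat\rho_t$.

Let $d_L(u)=\|(e^{iX_u}-1)\xi\|_2=(2-2\,{\rm Re}\,\chi_L(u))^{1/2}$. Apply (\ref{char}) to
$u=(u_0,0)$, with $t=0$ and with $t$ equal to each coordinate vector. By tightness,
$\limsup_Ld_L(u)\to0$ as $u\to0$ along $M+1$ linearly independent lines. By (\ref{comm}), up
to errors $O(1/L)$,
$$
d_L(u+u')\le d_L(u)+d_L(u'),\qquad |\chi_L(u+u')-\chi_L(u)|\le d_L(u').
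$$
So a subsequence of $\chi_L$ converges pointwise to a continuous function, which is positive
definite by (\ref{comm}). By Bochner's theorem it is the characteristic function of a
probability law $\mathbb{P}$ of classical variables $(A,\vp)$. Fatou's lemma gives
$\var(A)\le v$.

By (\ref{char}), the twist acts on these variables as
$$
{\cal T}_t(A,\vp)=(A-2\rho_0\,t\cdot\vp-\rho_0|t|^2,\ \vp+t).
$$
It shifts $\vp$ and leaves $R\equiv A+\rho_0|\vp|^2$ unchanged.

\subsection{Inequality for the shifted distributions}

We claim that, for every bounded measurable $F(A,\vp)\ge0$,
\be
\label{key}
\E(F\circ{\cal T}_t)\;\E(F\circ{\cal T}_{-t})\ge e^{-t\cdot It}\,(\E F)^2 .
\ee
Trigonometric polynomials with arbitrary real frequencies are dense in $L^2$ of any finite
measure. So it suffices to take $F=\delta+|f|^2$, with $\delta>0$ and
$f=\sum_jc_je^{iu^{(j)}\cdot(A,\vp)}$. Define
$$
\hat f=\sum_jc_je^{iX_{u^{(j)}}},\qquad \hat F=\delta+\hat f^\dg\hat f,\qquad
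\sigma=\frac{\xi\hat F\xi}{\av{\hat F}} .
$$
Then $\delta\le\hat F\le C$ and $\sigma\le C\hat\rho/\delta$. By (\ref{comm}), (\ref{slow})
and (\ref{char}), $\av{\hat F}_t\to\E(F\circ{\cal T}_t)$ and $\|[\xi,\hat F]\|_2\to0$.

The map $w\mapsto\xi w(\hat F)\xi$ prepares a state from a probability density $w$ relative
to the spectral distribution of $\hat F$ in $\hat\rho$. It sends $1$ to $\hat\rho$ and
$w(\lambda)=\lambda/\av{\hat F}$ to $\sigma$. (For functions of the positions, this
comparison also appears in Ref.~\cite{OA2}.) Monotonicity gives
$$
S(\sigma\|\hat\rho)\le\frac{\av{\hat F\ln\hat F}}{\av{\hat F}}-\ln\av{\hat F}
=\Tr\sigma\ln\hat F-\ln\av{\hat F}+o(1).
$$
The last step uses
$|\Tr\xi[\hat F,\xi]\ln\hat F|\le\|\ln\hat F\|\,\|[\xi,\hat F]\|_2$. On the other hand,
measuring $\hat F$ and using the classical Gibbs inequality gives
$$
S(\sigma\|\hat\rho_{\pm t})\ge\Tr\sigma\ln\hat F-\ln\av{\hat F}_{\pm t}.
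$$
Inserting these bounds into (\ref{cost}), we obtain
$$
2\ln\av{\hat F}-\ln\av{\hat F}_t-\ln\av{\hat F}_{-t}\le\beta\,\Tr\sigma D_t+o(1).
$$
The right side tends to $t\cdot It$, by (\ref{Dlim}) and $\sigma\le C\hat\rho/\delta$. This
proves (\ref{key}).

\subsection{Variance and tail}

Add independent Gaussian noise of variance $\tau$ to each of $R,\vp_1,\dots,\vp_M$. The
resulting density $p(r,y)$ is smooth and positive. Taking a Gaussian kernel for $F$ in
(\ref{key}) gives $p(r,y+t)\,p(r,y-t)\ge e^{-t\cdot It}p(r,y)^2$. Hence
$-\nabla_y^2\ln p\le I$ for the Hessian matrix.

For a smooth vector field $g(y)$ of compact support, put $G={\rm div}_y(pg)/p$. Integrating
by parts twice, as in proofs of the Brascamp-Lieb inequality \cite{BL}, gives
$$
\int G^2p\,dy=\int\Big[\sum_{a,b}\partial_ag_b\,\partial_bg_a
-g\cdot(\nabla_y^2\ln p)\,g\Big]p\,dy .
$$
Also $\int Gp\,dy=0$ and $\int(g\cdot\nabla_yf)\,p\,dy=-\int fGp\,dy$. Integrate over $r$,
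apply the Schwarz inequality, and let $\tau\to0$. For smooth bounded $f(R,\vp)$ with bounded
$g\cdot\nabla_\vp f$, the result is
\be
\label{CR}
\big(\E g\cdot\nabla_\vp f\big)^2\le\var(f)\;
\E\Big[g\cdot Ig+\sum_{a,b}\partial_ag_b\,\partial_bg_a\Big].
\ee
We may use (\ref{CR}) for $f=\vp_a$ and for $f=A=R-\rho_0|\vp|^2$. To see this, compose $f$
with bounded smooth functions whose derivatives lie in $[0,1]$ and tend to $1$. Such a
composition does not increase the variance.

Let $\kappa_\ell(\vp)=\kappa(\vp/\ell)$, where $\kappa$ is smooth, has compact support,
takes values in $[0,1]$, and equals $1$ near the origin. Choose $f=\vp_a$ and
$g_b=\kappa_\ell\delta_{ab}$, and let $\ell\to\infty$. This gives $\E\vp_a^2\ge1/I_a$.

Now choose $f=A$ and $g_a=\kappa_\ell\vp_a/I_a$. The derivatives $\partial_ag_b$ are
uniformly bounded and tend to $\delta_{ab}/I_a$. Put $x_\ell=\sum_a\E\kappa_\ell\vp_a^2/I_a$
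and $Q=\sum_aI_a^{-2}$. Then (\ref{CR}) gives
$$
\var(A)\ge\frac{4\rho_0^2\,x_\ell^2}{x_\ell+Q+o(1)},\qquad
\liminf_{\ell\to\infty}x_\ell\ge Q .
$$
Since $x^2/(x+Q)$ increases with $x$,
$$
v\ge2\rho_0^2Q=2(mTn_0)^2\sum_{\bn}(2\pi|\bn|)^{-4}.
$$
Letting the set of vectors $\bn$ exhaust $\mathbb{Z}^3\setminus0$ proves (\ref{T2}).

Finally, let $F$ be the indicator of a bounded set $\cal B$ of positive probability, and
take $t=(s,0,\dots,0)$. By (\ref{key}), one of the sets ${\cal T}_{\pm t}\cal B$ has
probability at least $e^{-I_1s^2/2}\,\mathbb{P}({\cal B})$. On both sets
$A\le-\rho_0s^2+C(1+s)$. As $I_1/2\rho_0=2\pi^2/(mTn_0)$, this proves (\ref{tail}).
$\square$

\vskip2mm
The bound (\ref{T2}) is formula (\ref{MZ}) with $\rho_s$ replaced by $\rho$. If (\ref{MZ})
is correct, the bound becomes an equality as $T\to0$, whatever the interaction strength.

\section{Fluctuations in the method of quasi-averages}

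Now the limit $V\to\infty$ is taken at a fixed source. For the ideal gas, Eq.~(90) of
Ref.~\cite{Y1} gives $\var(\hat N_0)/N\to2T\ep^2/(\rho|\mu|^3)$, and $\ep$ is then sent to
zero at fixed $\mu$. In that limit, however, the condensate density $\ep^2/\mu^2$ vanishes
too. At fixed condensate density one has $|\mu|=\ep/\sqrt{\rho_0}$, and the same expression
diverges as $1/\ep$. We show that a divergence persists with interactions.

Let $\Phi\ge0$ be integrable and bounded below by a positive constant near the origin, so
that the system is superstable. Fix $T>0$ and $\mu$ in (\ref{H}). The pressures $(T/V)\ln Z$
are even, convex and locally bounded in $\ep$. Let $p(\ep)$ be their limit, taken along a
subsequence if necessary. Let $2\eta(\ep)$ be the left derivative of $p$, and put
$\eta_*=\eta(+0)$. Where $p$ is differentiable, $\eta_V(\ep)\to\eta(\ep)$. Spontaneous
symmetry breaking means $\eta_*>0$, and it follows from condensation \cite{LSY}.

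By convexity of the pressure in $\mu$ and in the coupling constant, $N/V$ and
$\av{\hat W}/V$ are bounded for $0\le\ep\le1$ and large $V$. Let $\bar\rho$ be a bound on
$N/V$. The constants $C$ below depend on neither $V$ nor $\ep\le1$.

\vskip2mm
{\bf Theorem 3}. {\it If $\eta_*>0$, then for all sufficiently small $\ep>0$,
\be
\label{T3a}
\eta(\ep)-\eta_*\ge c_*\sqrt\ep,\qquad
c_*=10^{-5}\,\frac{T\eta_*^2}{\bar\rho}\Big(\frac{m\eta_*}{\bar\rho}\Big)^{3/2},
\ee
and, with $\var_s$ denoting the variance at source strength $s$,}
\be
\label{T3b}
\lim_{\delta\to0}\;\liminf_{V\to\infty}\;\frac1\ep\int_\delta^\ep
\frac{\var_s(\hat N_0)}V\,ds\;\ge\;\frac{2T\eta_*^2\,c_*}{\sqrt\ep}.
\ee

{\bf Proof}. The source pins the phase. A random twist can then be detected, so it produces
more entropy than it costs in kinetic energy.

\subsection{Transverse fluctuations}

For smooth real $f$, write $\int f\psi\,d\br=x(f)+iy(f)$ with self-adjoint $x$ and $y$, and
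let $\|f\|^2=\int f^2d\br$. Each of $x(f)$ and $y(f)$ generates a shift of $\psi$ by a
multiple of $f$. Expand $\av H$ to second order in this shift, and use
$|\av{\psi(\br)\psi(\br')}|^2\le\av{\psi^\dg(\br')\psi^\dg(\br)\psi(\br)\psi(\br')}$ together
with the Schwarz inequality. For $Y=x(f)$ or $y(f)$ this gives
\be
\label{dc}
\av{[Y,[H,Y]]}\le\frac{\|\nabla f\|^2}{4m}
+\Big(\frac{|\mu|}2+\Phi_0\bar\rho+\sqrt{\frac{\Phi_0\av{\hat W}}{2V}}\Big)\|f\|^2 .
\ee

Let $Z[j]$ be the partition function with the source term $-\int(j^*\psi+j\psi^\dg)\,d\br$.
The kernel of $e^{-s\hat H}$ in the position representation is nonnegative. Comparing the
Dyson series in $j$ term by term therefore gives $Z[j]\le Z[|j|]$. Put $j=\ep+isf$, so that
$|j|=\ep+s^2f^2/2\ep+O(s^4)$. Since $\av{y(f)}=0$, the terms of order $s^2$ give
$(y(f);y(f))\le T\eta_V\|f\|^2/2\ep$. With (\ref{Harris}) and (\ref{dc}),
\be
\label{y}
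\av{y(f)^2}\le\frac{T\eta_V}{2\ep}\|f\|^2+C\big(\|f\|^2+\|\nabla f\|^2\big).
\ee

\subsection{Singularity of the order parameter}

By left continuity, it suffices to prove (\ref{T3a}) where $p$ is differentiable. Write
$\eta=\eta(\ep)$ and set
$$
\tau=\frac{T\eta}{2\ep\bar\rho},\qquad K^2=\frac{m\eta\ep}{8\bar\rho}.
$$
Let $e_1,\dots,e_M$ be the orthonormal cosine and sine modes with $0<k\le K$, so that
$M/V\to K^3/6\pi^2$. Let $\theta=\sum_at_ae_a$, with independent centered Gaussian $t_a$ of
variance $\tau$. Then $\theta(\br)$ has the constant variance $\Delta=\tau M/V$, whose limit
is $O(\sqrt\ep)$.

Use $\E\hat\rho_\theta$ as a trial state in the Gibbs principle at zero source. Writing
$S(\cdot)$ for the von Neumann entropy, we get
\be
\label{trial}
\ln Z_0-\ln Z_\ep+2\beta\ep\eta_VV\ge S(\E\hat\rho_\theta)-S(\hat\rho)
-M\,\frac{\beta\bar\rho\tau K^2}{2m}.
\ee
The last term equals $-M\eta^2/32\bar\rho$.

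Measure the commuting operators $y(e_a)$ in the state $\hat\rho_\theta$, and call the
outcomes $Y_a$. By Holevo's bound \cite{Holevo,OP}, the entropy difference in (\ref{trial})
is at least the mutual information between $t$ and $Y$. As the $t_a$ are independent, this is
at least the sum of the mutual informations between $t_a$ and $Y_a$. Linear estimation of the
Gaussian variable $t_a$ bounds each of these below by $-\frac12\ln(1-r_a^2)\ge r_a^2/2$,
where $r_a^2=(\E t_aY_a)^2/(\tau\,\E Y_a^2)$.

To estimate $r_a$, use
$$
U_\theta^\dg\,y(e_a)\,U_\theta=y(e_a\cos\theta)+x(e_a\sin\theta).
$$
Gaussian integration by parts gives $\E t_aY_a=\tau\eta_Ve^{-\Delta/2}$. Since
$\E\|\nabla(e_a\cos\theta)\|^2\le2K^2(1+\Delta)$, inequality (\ref{y}) gives
$\E\av{y(e_a\cos\theta)^2}\le T\eta_V/2\ep+C$.

For $f=e_a\sin\theta$, the coefficients $f_k=V^{-1/2}\int fe^{-i\bk\cdot\br}d\br$ have mean
zero. By Bessel's inequality, $\sum_b|\partial f_k/\partial t_b|^2\le1/V$. The Gaussian
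Poincar\'e inequality then gives $\E|f_k|^2\le\tau/V$, so that
$$
\E\av{x(f)^2}\le\sum_kN_k\,\E|f_k|^2+\frac12\le\tau\bar\rho+\frac12 .
$$
Hence $\E Y_a^2\le T\eta_V/\ep+2\tau\bar\rho+C$. For small $\ep$ and then large $V$, it
follows that $r_a^2\ge\eta^2/8\bar\rho$ for all $a$.

The right side of (\ref{trial}) is therefore at least $M\eta^2/32\bar\rho$, and in the limit
$$
p(0)-p(\ep)+2\ep\eta\ge\frac{T\eta^2K^3}{192\pi^2\bar\rho}.
$$
By convexity, $p(\ep)-p(0)\ge2\ep\eta_*$. Since $\eta\ge\eta_*$ and
$384\pi^2\,8^{3/2}<10^5$, inequality (\ref{T3a}) follows.

\subsection{Condensate variance}

Write $a_0=x_0+iy_0$ and $\rho_{0V}(s)=N_0/V$. Differentiation in the source gives
$\eta_V'=2\beta(x_0;x_0)$ and $\rho_{0V}'=2\beta V^{-1/2}(\hat N_0;x_0)$. By the Schwarz
inequality for the Duhamel function and (\ref{Harris}),
\be
\label{diff}
(\rho_{0V}')^2\le2\beta\,\frac{\var_s(\hat N_0)}V\,\eta_V' .
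\ee

Fix $\delta>0$ so small that $\eta(3\delta)<\eta(\ep)$. By the mean value theorem, there is
$s_V\in[\delta,2\delta]$ with $\eta_V'(s_V)\le\sqrt{\bar\rho}/\delta$. Since
$N_0+1/2=\av{x_0^2}+\av{y_0^2}$, the bounds (\ref{Harris}), (\ref{dc}) and (\ref{y}) give
$\rho_{0V}(s_V)\le\eta_V(s_V)^2+O(1/V)$. Also $\rho_{0V}(\ep)\ge\eta_V(\ep)^2$. With
$\gamma_V=\eta_V(\ep)-\eta_V(s_V)$, we thus have
$$
\rho_{0V}(\ep)-\rho_{0V}(s_V)\ge2\eta_V(s_V)\,\gamma_V-O(1/V).
$$
Convexity gives $\liminf\eta_V(s_V)\ge\eta_*$ and
$\liminf\gamma_V\ge\eta(\ep)-\eta(3\delta)>0$.

Integrate the square root of (\ref{diff}) from $s_V$ to $\ep$ and use the Schwarz
inequality. The result is
$$
\int_\delta^\ep\frac{\var_s(\hat N_0)}V\,ds\ge
\frac{T\,[\rho_{0V}(\ep)-\rho_{0V}(s_V)]^2}{2\gamma_V}
\ge2T\eta_*^2\,[\eta(\ep)-\eta(3\delta)]-o(1).
$$
Letting $V\to\infty$ and then $\delta\to0$, and using (\ref{T3a}), proves (\ref{T3b}).
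$\square$

\section{Stability and ensemble equivalence}

These results do not make a condensed system unstable, because the compressibility involves
only the total number of particles. We have $\partial N/\partial\mu=\beta(\hat N;\hat N)$
and $\av{[\hat N,[H,\hat N]]}=2\ep\eta_VV$. For a superstable system and $\ep\le1$,
inequality (\ref{Harris}) therefore gives, on any bounded interval of chemical potentials,
\be
\label{comp}
\int_{\mu_1}^{\mu_2}\frac{\var(\hat N)}V\,d\mu\le C
\ee
uniformly in $V$. In this averaged sense the total number always fluctuates normally.

In particular, $\var(\hat N)\le V^{7/6}$ outside a set of $\mu$ of measure $O(V^{-1/6})$. By
the triangle inequality,
$$
\sqrt{\var(\hat N_1)}\ge\sqrt{\var(\hat N_0)}-\sqrt{\var(\hat N)} .
$$
So for the remaining values of $\mu$, under the conditions of part (i) of the Corollary, the
number of uncondensed particles also has variance at least $cN^{4/3}$. Both ensembles thus
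obey the same lower bound. The anomaly is an exchange of particles between the condensate and
the other modes, and it cancels in their sum.

This cancellation is overlooked in Sec.~13 of Ref.~\cite{Y1}, where the variance of a sum is
stated to scale as the largest partial variance. The argument there fails when a correlation
coefficient tends to $-1$. The canonical ensemble is an example, with $\var(\hat N)=0$ and
$\var(\hat N_0)=\var(\hat N_1)>0$.

Nor is there a conflict with the theorems on replacing $a_0$ by a number \cite{LSY}. They fix
the pressure and the limit of $\hat N_0/V$. A variance of order $V^{4/3}$ changes neither.

\section{Conclusion}

The following statements have been proved for three-dimensional Bose systems in a periodic
box at positive temperature.

\begin{enumerate}
\item
For any interaction, condensation implies $\var(\hat N_0)\ge cN^{4/3}$, in the canonical
ensemble and in the grand canonical ensemble with a source $\ep=O(N^{-2/3})$. By
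Refs.~\cite{OA1,OA2}, the canonical bound applies to dilute gases of hard or soft spheres at
low temperature (Sec.~4).

\item
For a uniform condensed phase with integrable repulsion, the canonical variance is
asymptotically at least $Bn_0^2(L/\lambda_T)^4$. This is the value predicted by hydrodynamics
for $T\to0$. Fluctuations on this scale have a lower tail no thinner than exponential
(Sec.~5).

\item
In Bogolubov's order of limits, the order parameter rises at least as $\sqrt\ep$, and the
source-averaged ratio $\var(\hat N_0)/V$ diverges at least as $\ep^{-1/2}$ (Sec.~6).

\item
The anomalous fluctuations of condensed and uncondensed particles cancel in the total
number, so they do not signal an instability (Sec.~7).
\end{enumerate}

Matching upper bounds for interacting particles, and hence equality in (\ref{MZ}), are not
proved here. It also remains open to extend Theorem 2 to hard cores, to verify its
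uniformity conditions for dilute gases, and to remove the average over the source from
(\ref{T3b}).

\end{document}
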